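\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\QCoh}{\mathbf{QCoh}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\Map}{\mathbf{Map}}
\newcommand{\rch}{\mathbb{R}\underline{\mathcal{H}om}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\s}{\infty}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title[GRR for derived foliations via induced crystals]{The Grothendieck-Riemann-Roch theorem for derived foliations: a proof by induced crystals}
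\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Grothendieck-Riemann-Roch (GRR) formula of To\"en and Vezzosi
for coherent crystals along derived foliations. We show that a crystal with a \emph{good filtration}
is a finite extension of crystals \emph{induced} from perfect complexes. Both sides of the formula
can be read off from such an extension, and their equality becomes base change for perfect complexes.
No direct image of filtered or graded crystals is involved. The argument also computes the reduced
$K$-group in which the formula holds, and yields a coherent crystal with no good filtration.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A derived foliation $\F$ on a derived scheme $X$ has a filtered dg-algebra of differential operators
$\D_\F$, whose modules are the \emph{crystals} along $\F$. In \cite{tv}, To\"en and Vezzosi attach to a
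coherent crystal $E$ with a good filtration a \emph{characteristic cycle} $Ch(E)$. It lives in a quotient
$K_0^{red}(T^*\F)$ of the Grothendieck group of the cotangent stack $\pi : T^*\F \to X$. Their main theorem
(\cite[Thm. B, Thm. 6.1.1]{tv}, see also \cite[Ch. 4]{book}) says that $Ch$ commutes with proper quasi-smooth
direct images. For $\D$-modules on smooth varieties, formulas of this kind go back to Laumon and Malgrange
\cite{la,ma}.

The proof in \cite{tv} constructs three direct image functors, for filtered, graded and unfiltered crystals,
and compares them. The purpose of this note is to show that the unfiltered one is enough, because the
characteristic cycle can be computed without looking at a filtration.

\medskip

\noindent \textbf{Theorem A}. A crystal $E$ along $\F$ has a good filtration if and only if it is a finite
extension of induced crystals $\D_\F\otimes_{\OO_X}P_1,\dots,\D_\F\otimes_{\OO_X}P_r$, with $P_i$ perfect on $X$.
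For every such presentation,
$$Ch(E)=\sum_i\,[\pi^*P_i] \quad \textrm{in } K_0^{red}(T^*\F).$$

\medskip

The ``if'' part is \cite[Prop. 5.2.5]{tv}. The point is the converse. A good filtration is a compact filtered
module, so a priori it is only a \emph{retract} of a finite extension of induced modules. But its lowest step is a
perfect complex, which can be induced up and removed, and after finitely many such removals nothing is left
(Proposition \ref{pcells}).

By adjunction, the direct image of an induced crystal is again induced. Theorem A therefore reduces the GRR
formula to base change for perfect complexes.

\medskip

\noindent \textbf{Theorem B} (To\"en-Vezzosi). Suppose that the morphism of derived schemes underlying
$f : (X,\F) \to (Y,\G)$ is proper and quasi-smooth. If a coherent crystal $E$ along $\F$ has a good filtration,
then so does $f_!(E)$, and
$$Ch(f_!(E))=f_!(Ch(E)) \quad \textrm{in } K_0^{red}(T^*\G).$$

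\medskip

The same computation shows that $f_!$ is well defined on reduced $K$-groups. It applies unchanged to proper
morphisms of finite Tor-amplitude.

There are four sections. The first sets up the dictionary between crystals and $\D_\F$-modules, which is needed
in order to state the theorems. Theorem A is proved in Section 2 and Theorem B in Section 3. Section 4 is not
used in these proofs. There we determine which coherent crystals have a good filtration, and show that some have
none, a question left open in \cite[\S 5.2.1]{tv}.

\medskip

\noindent \textbf{Comments.} We take our definitions from \cite{tv}, but none of its results is assumed. Three
ingredients are common to both proofs, and are reproved here: the dictionary of Section 1, the lifting of
morphisms (Lemma \ref{llift}), and the direct image of an induced crystal (Lemma \ref{ldirect}). Proposition
\ref{pcells} replaces the remaining ones, namely
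\begin{itemize}
\item the transfer bimodule, and the filtered and graded inverse and direct images \cite[\S 4]{tv};
\item the commutation of these with underlying and associated graded objects \cite[Cor. 4.2.1]{tv};
\item the computation of functions on $T^*\F$ \cite[Prop. 5.1.1]{tv};
\item the identification of the graded direct image with pull-push along the cotangent correspondence, which is
implicit in the proof of \cite[Thm. 6.1.1]{tv}.
\end{itemize}

The idea behind Proposition \ref{pcells} is Quillen's, who filters a graded projective module by the degrees of
its generators \cite[Proposition, p. 107]{qu}. See \cite{hz} for an axiomatic treatment, and \cite{or} for related
semi-orthogonal decompositions. Computing direct images on induced modules is a classical method for $\D$-modules
(see \cite{sa}). Our contribution is to observe that Quillen's argument applies to good filtrations in the sense of
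\cite{tv}, with no regularity or connectivity hypothesis, and that it suffices for the GRR formula.

\medskip

\noindent \textbf{Notations and conventions.} The ground field $k$ has characteristic zero, and $X$, $Y$ are
derived $k$-schemes of finite presentation (in particular quasi-compact and quasi-separated). Sheaves are Zariski
sheaves, all operations are derived, and $\Map$ denotes mapping complexes. For a derived stack $Z$, $K_0(Z)$ is the
Grothendieck group of perfect complexes.

An object $E$ of a stable $\s$-category is a \emph{finite extension of} $C_1,\dots,C_r$ if there are morphisms
$0=E_0 \to E_1 \to \dots \to E_r=E$ such that $E_{i-1}\to E_i$ has cone $C_i$. Exact functors preserve finite
extensions, and $[E]=\sum [C_i]$ in Grothendieck groups.

We use three standard facts, none of which involves foliations.
\begin{enumerate}
\item[(S1)] $\QCoh(X)$ is compactly generated, and its compact objects are the perfect complexes
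\cite[Prop. 9.6.1.1]{sag}.

\item[(S2)] Suppose that a set of compact objects in a cocomplete stable $\s$-category has zero right orthogonal.
Then it generates the $\s$-category under shifts and colimits, and the thick subcategory it generates consists of
all the compact objects \cite{ne}.

\item[(S3)] Let $g : X \to Y$ be proper and of finite Tor-amplitude, for instance proper and quasi-smooth. Let
$\pi : Z \to Y$ be a derived stack over $Y$, and let $p$ and $pr_X$ be the projections of $Z\times_YX$ to $Z$ and $X$.
Then $p_*$ preserves perfect complexes and satisfies the projection formula, and $p_*pr_X^*\simeq\pi^*g_*$
\cite[Thm. 6.1.3.2, \S 3.4.2, \S 6.3.4]{sag}.
\end{enumerate}
In the situation of (S3), put $p_!(Q):=p_*(Q^\vee)^\vee$ for $Q$ perfect, and likewise for $g$. Dualizing the
projection and base change formulas gives, for $P$, $Q$ perfect and $V$ quasi-coherent,
\begin{equation}\label{ebc}
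\Map(p_!Q,V)\simeq \Map(Q,p^*V), \qquad p_!\,pr_X^*P\simeq \pi^*g_!P.
\end{equation}
Thus $p_!$ is the left adjoint of $p^*$ on perfect complexes, as in \cite[\S 6.1]{tv}.

\section{Crystals and differential operators}

Good filtrations are defined by viewing crystals as $\D_\F$-modules. This section recalls the definitions and
justifies this point of view. Its two statements are \cite[Prop. 1.3.1, Thm. 3.2.1]{tv}, and we prove them in order
to be self-contained.

\subsection{Filtered and graded mixed complexes}

A \emph{filtered complex} $N$ is a diagram of complexes $\cdots \to F^iN \to F^{i+1}N \to \cdots$ indexed by $\ZZ$.
We put
$$N^u:=\colim_i F^iN, \qquad \Gr^iN:=F^iN/F^{i-1}N, \qquad F^i(N\langle n\rangle):=F^{i-n}N.$$
The functors $(-)^u$ and $\Gr$ are symmetric monoidal for Day convolution, and preserve colimits. We call $N$
\emph{complete} if $\lim_i F^iN=0$. A plain complex $V$ is filtered by $F^iV=V$ for $i\geq 0$ and $F^iV=0$ for $i<0$.

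A \emph{graded mixed complex} is a family of complexes $E(p)$, indexed by a weight $p\in\ZZ$, together with a second
differential $\epsilon$ of weight $1$ and degree $-1$. Its \emph{Tate realization} is the complete filtered complex
$$F^i|E|^t:=\prod_{p\geq -i}E(p)[-2p]$$
with differential $d+\epsilon$. This construction is lax symmetric monoidal, and $\Gr^i|E|^t=E(-i)[2i]$.

\begin{lem}\label{ltate}
The Tate realization is a symmetric monoidal equivalence from graded mixed complexes to complete filtered complexes
with their completed tensor product. The same holds for sheaves on $X$.
\end{lem}

\noindent \textit{Proof.} On complete objects $\Gr$ is conservative, and it preserves colimits and tensor products
since completion does not change $\Gr$. Hence $|-|^t$ preserves colimits and tensor products.

Let $\Lambda_p$ be the free graded mixed complex on one element of weight $p$ and degree $0$. It corepresents
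$E\mapsto E(p)$, so the $\Lambda_p$ generate. The complex $F^i|\Lambda_p|^t$ is $k[-2p-1]$ for $i=-p-1$, and is
acyclic otherwise. Therefore
$$\Map(|\Lambda_p|^t,N)\simeq \Gr^{-p}N[2p],$$
and the $|\Lambda_p|^t$ generate the complete objects. Moreover, $\Map(\Lambda_p,E)\to\Map(|\Lambda_p|^t,|E|^t)$ is
a natural endomorphism of $E(p)$. By the Yoneda lemma it is a scalar, which is non-zero because the identity of
$|\Lambda_p|^t$ is non-zero. Taking colimits in the first variable shows that $|-|^t$ is fully faithful. Its image
contains generators and is closed under colimits, so it is an equivalence. The case of sheaves follows, as a filtered
sheaf is complete exactly when its values are. \hfill $\Box$

\subsection{Crystals as $\D_\F$-modules}

A \emph{derived foliation} $\F$ on $X$ is given by a sheaf of graded mixed cdga's $A=\DR(\F)$ whose underlying
graded algebra is $Sym_{\OO_X}(\LL_\F[1])$, where $\LL_\F$ is a connective perfect complex placed in weight $1$.
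We write $\T_\F$ for the dual of $\LL_\F$. A \emph{crystal} along $\F$ is a graded mixed $A$-module $E$ such that
$E(0)$ is quasi-coherent and $A\otimes_{\OO_X}E(0)\to E$ is an equivalence of graded modules. Crystals form an
$\s$-category $\QCoh(\F)$.

A morphism $f : (X,\F)\to(Y,\G)$ consists of $g : X\to Y$ and a morphism of graded mixed cdga's
$g^{-1}\DR(\G)\to\DR(\F)$ extending $g^{-1}\OO_Y\to\OO_X$. Extension of scalars defines
$f^! : \QCoh(\G)\to\QCoh(\F)$, and in weight $0$ this reads
\begin{equation}\label{epull}
(f^!E)(0)\simeq g^*(E(0)).
\end{equation}

View $\OO_X$ as an $A$-module through the augmentation, and put
$$S:=\rch_A(\OO_X,\OO_X), \qquad \D_\F^{\fil}:=|S|^t, \qquad \D_\F:=(\D_\F^{\fil})^u.$$
These algebras receive a morphism from $\OO_X$. Once $\epsilon$ is forgotten, $S$ is the graded $\OO_X$-algebra dual
to the coalgebra $\OO_X\otimes_A\OO_X\simeq Sym_{\OO_X}(\LL_\F[2])$. So it is $Sym_{\OO_X}(\T_\F[-2])$, with $\T_\F$
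in weight $-1$, and we get
\begin{equation}\label{epbw}
F^i\D_\F^{\fil}=0 \ \ (i<0), \qquad F^0\D_\F^{\fil}\simeq\OO_X, \qquad \Gr\,\D_\F^{\fil}\simeq Sym_{\OO_X}(\T_\F).
\end{equation}

\begin{prop}\label{pdmod}
The functor $E\mapsto (|\OO_X\otimes_AE|^t)^u$ identifies $\QCoh(\F)$ with the $\s$-category of $\D_\F$-modules that
are quasi-coherent over $\OO_X$. The $\OO_X$-module underlying the image of $E$ is $E(0)$.
\end{prop}

\noindent \textit{Proof.} As in \cite{tv}, we use the Koszul duality adjunction between graded mixed modules over
$A$ and over $S$, given by $L=\OO_X\otimes_A-$ and $R=\rch_S(\OO_X,-)$. We first show that it is an equivalence on
modules of weights $\geq 0$. In checking this we may forget $\epsilon$, since doing so is conservative and commutes
with tensor products and internal Homs.

The algebra $A$ has weights $\geq 0$, the algebra $S$ has weights $\leq 0$, and $A(0)=S(0)=\OO_X$. Let $M$ be an
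$A$-module of weights $\geq a$. The bar resolutions show that the $S$-module $M^*:=\rch_A(M,\OO_X)$ has weights
$\leq -a$, and that $M\otimes_A-$ and $\rch_S(M^*,-)$ send modules of weights $\geq b$ to objects of weights
$\geq a+b$. They also show that $L$ and $R$ preserve modules of weights $\geq b$ and do not change their component of
weight $b$. In particular $L$ and $R$ are conservative on modules of weights $\geq 0$, and it suffices to prove that the
unit is an equivalence.

Let $E$ have weights $\geq 0$, and consider the evaluation morphism
$$\eta_M : M\otimes_AE\longrightarrow \rch_S(M^*,LE).$$
For $M=A$ this is the unit. For $M=\OO_X$ it is an equivalence, because $\OO_X^*=S$. It is then an equivalence for
$M=A/A_{>n}$, which is a finite extension of the perfect $\OO_X$-modules $A(j)$, $0\leq j\leq n$, and so lies locally
in the thick subcategory generated by the weight shifts of $\OO_X$. For $M=A_{>n}$, the source and target of $\eta_M$
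have weights $>n$. The cone of $\eta_A$ thus has weights $>n$ for every $n$, and vanishes.

Now apply the conservative functor $L$ to the graded morphism $A\otimes_{\OO_X}E(0)\to E$. We find that $E$ is a
crystal if and only if $LE$ is quasi-coherent and pure of weight $0$, and then $LE\simeq E(0)$ over $\OO_X$. By Lemma
\ref{ltate}, $S$-modules pure of weight $0$ are the same as $\D_\F^{\fil}$-modules whose filtration is zero for $i<0$
and constant for $i\geq0$. Finally, $(-)^u$ identifies these with $\D_\F$-modules. Indeed, on filtered sheaves vanishing
for $i<0$, the monoidal functor $(-)^u$ has a fully faithful right adjoint, given by the constant filtration, and this
adjunction passes to modules over $\D_\F^{\fil}$ and $\D_\F$. \hfill $\Box$

\section{Good filtrations and characteristic cycles}

In this section we prove Theorem A. From now on crystals are regarded as $\D_\F$-modules, and the only properties of
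$\D_\F^{\fil}$ that we need are those listed in (\ref{epbw}).

\subsection{Induced crystals}

Let $\QCoh^{\fil}(\F)$ be the $\s$-category of filtered $\D_\F^{\fil}$-modules $M$ such that every $F^iM$ is
quasi-coherent. For $P\in\QCoh(X)$ and $n\in\ZZ$ we put
$$\Ind_\F(P):=\D_\F\otimes_{\OO_X}P, \qquad I_n(P):=(\D_\F^{\fil}\otimes_{\OO_X}P)\langle n\rangle,$$
so that $I_n(P)^u\simeq\Ind_\F(P)$. By (\ref{epbw}), $\Gr\, I_n(P)$ is $Sym_{\OO_X}(\T_\F)\otimes_{\OO_X}P$ with $P$ in
weight $n$, and
\begin{equation}\label{elow}
F^iI_n(P)=0 \ \ (i<n), \qquad P \xrightarrow{\ \sim\ } F^nI_n(P).
\end{equation}
In particular $I_n(P)$ and $\Ind_\F(P)$ are quasi-coherent.

The functor $I_n$ is left adjoint to $F^n : \QCoh^{\fil}(\F)\to\QCoh(X)$. The $F^n$ preserve colimits and are jointly
conservative. By (S1), the objects $I_n(P)$, with $P$ perfect and $n\in\ZZ$, are therefore compact generators of
$\QCoh^{\fil}(\F)$. In the same way $\Ind_\F$ is left adjoint to the forgetful functor, and the $\Ind_\F(P)$ with $P$
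perfect are compact generators of $\QCoh(\F)$.

The \emph{cotangent stack} $\pi=\pi_\F : T^*\F\to X$ classifies linear forms on $\T_\F$. The universal linear form gives
a morphism of algebras $\pi^*Sym(\T_\F)\to\OO_{T^*\F}$. For $M\in\QCoh^{\fil}(\F)$ we forget the grading of $\Gr\,M$ and
put\footnote{In \cite[Prop. 5.1.1]{tv}, perfect graded $Sym(\T_\F)$-modules are sent to $T^*\F$ by inverting the
$\mathbb{G}_m$-equivariant direct image along $\pi$. That inverse is given by the left adjoint of the direct image, which
is the extension of scalars written here.}
$$\sigma(M):=\OO_{T^*\F}\otimes_{\pi^*Sym(\T_\F)}\pi^*\Gr\,M.$$
The functor $\sigma$ is exact, and
\begin{equation}\label{esigma}
\sigma(M\langle n\rangle)\simeq\sigma(M), \qquad \sigma(I_n(P))\simeq\pi^*P.
\end{equation}
By (S2) it sends compact objects to perfect complexes. We can now state the definitions of \cite[\S 5.2]{tv}.

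\begin{df}\label{dgood}
\begin{enumerate}
\item A crystal is \emph{coherent} if it is compact in $\QCoh(\F)$. Coherent crystals form the $\s$-category $\Coh(\F)$.
\item A \emph{good filtration} on a crystal $E$ is a compact object $M$ of $\QCoh^{\fil}(\F)$ with an equivalence
$M^u\simeq E$. A \emph{phantom} is a good filtration on $0$.
\item $K_0^{red}(T^*\F)$ is the quotient of $K_0(T^*\F)$ by the classes $[\sigma(M)]$ of all phantoms $M$.
\item If $M$ is a good filtration on $E$, the \emph{characteristic cycle} of $E$ is $Ch(E):=[\sigma(M)]\in K_0^{red}(T^*\F)$.
\end{enumerate}
\end{df}

The independence of $Ch(E)$ from $M$ is part of Theorem \ref{tch} below.

\subsection{The structure of good filtrations}

The following is the key step of this note.

\begin{prop}\label{pcells}
Every compact object of $\QCoh^{\fil}(\F)$ is a finite extension of objects $I_a(P_a),\dots,I_b(P_b)$, with the $P_n$
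perfect.
\end{prop}

\noindent \textit{Proof.} Let $\mathcal{T}_{a,b}$ be the thick subcategory generated by the $I_n(P)$ with $P$ perfect
and $a\leq n\leq b$. It is zero for $a>b$. By (S2) every compact object lies in some $\mathcal{T}_{a,b}$, and we argue by
induction on $b-a$. The counit of the adjunction defines an exact functor $C$ and a triangle
$$I_a(F^aM)\longrightarrow M\longrightarrow C(M).$$
We evaluate it on generators, using (\ref{elow}). If $M=I_a(P)$, then $F^aM\simeq P$ and $C(M)=0$. If $M=I_n(P)$ with
$n>a$, then $F^aM=0$ and $C(M)\simeq M$. In both cases $F^aM$ is perfect and $C(M)\in\mathcal{T}_{a+1,b}$. These two
conditions define a thick subcategory, so they hold for all $M\in\mathcal{T}_{a,b}$. We take $P_a=F^aM$ and apply the
induction hypothesis to $C(M)$. \hfill $\Box$

\subsection{Computing the characteristic cycle}

We also need to lift morphisms to the filtered level, as in \cite[Lem. 5.2.8]{tv}.

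\begin{lem}\label{llift}
If $M,N\in\QCoh^{\fil}(\F)$ and $M$ is compact, then every morphism $M^u\to N^u$ underlies a morphism
$M\to N\langle -m\rangle$ for some $m$.
\end{lem}

\noindent \textit{Proof.} It is enough to see that $\colim_m\Map(M,N\langle -m\rangle)\to\Map(M^u,N^u)$ is an equivalence.
By (S2) we may take $M=I_n(P)$ with $P$ perfect. The morphism is then $\colim_m\Map(P,F^{n+m}N)\to\Map(P,N^u)$, and $P$ is
compact in $\QCoh(X)$. \hfill $\Box$

\begin{thm}\label{tch}
A crystal $E$ has a good filtration if and only if it is a finite extension of crystals $\Ind_\F(P_1),\dots,\Ind_\F(P_r)$,
with the $P_i$ perfect. In that case $E$ is coherent. For any such presentation and any good filtration $M$ on $E$, we have
$$[\sigma(M)]=\sum_i\,[\pi^*P_i] \quad \textrm{in } K_0^{red}(T^*\F).$$
\end{thm}

\noindent \textit{Proof.} For the ``only if'' part, apply $(-)^u$ to Proposition \ref{pcells}.

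Conversely, let $0=E_0\to\dots\to E_r=E$ have cones $\Ind_\F(P_i)$. These are compact, hence so is $E$. We construct good
filtrations $N_i$ on $E_i$, starting from $N_0=0$. The crystal $E_i$ is the cone of a morphism $\Ind_\F(P_i)[-1]\to E_{i-1}$.
By Lemma \ref{llift} this lifts to $I_0(P_i)[-1]\to N_{i-1}\langle -m\rangle$, and we let $N_i$ be the cone of the lift. By
(\ref{esigma}), $[\sigma(N_r)]=\sum[\pi^*P_i]$.

If $M$ is any good filtration on $E$, lift the equivalence $M^u\simeq N_r^u$ to a morphism $M\to N_r\langle -m\rangle$. Its
cone is a phantom, so $[\sigma(M)]=[\sigma(N_r)]$ in $K_0^{red}(T^*\F)$. \hfill $\Box$

\section{The GRR formula}

In this section we prove Theorem B. We fix $f : (X,\F)\to(Y,\G)$ such that $g : X\to Y$ is proper and of finite
Tor-amplitude. This includes the proper quasi-smooth case.

\subsection{Direct images}

The direct image of crystals is by definition the left adjoint of $f^!$. A single computation gives both its existence and
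its value on induced crystals (compare \cite[Prop. 4.1.4]{tv}).

\begin{lem}\label{ldirect}
The functor $f^! : \QCoh(\G)\to\QCoh(\F)$ has a left adjoint $f_!$, and $f_!\,\Ind_\F(P)\simeq\Ind_\G(g_!P)$ for $P$ perfect.
\end{lem}

\noindent \textit{Proof.} By Proposition \ref{pdmod}, (\ref{epull}) and (\ref{ebc}), we have equivalences, natural in
$E\in\QCoh(\G)$,
\begin{align*}
\Map(\Ind_\F(P),f^!E)&\simeq\Map(P,g^*(E(0)))\\
&\simeq\Map(g_!P,E(0))\simeq\Map(\Ind_\G(g_!P),E).
\end{align*}
The crystals $E'$ for which $\Map(E',f^!(-))$ is corepresentable are closed under shifts and colimits. They include the
generators $\Ind_\F(P)$, so by (S2) they include all crystals. \hfill $\Box$

\medskip

The direct image in $K$-theory is defined by the correspondence
$$T^*\F\xleftarrow{\ q\ }T^*\G\times_YX\xrightarrow{\ p\ }T^*\G,$$
in which $p$ is the projection and $q$ comes from $g^*\LL_\G\to\LL_\F$. Namely,
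$$f_!:=p_!q^* : K_0(T^*\F)\longrightarrow K_0(T^*\G).$$
All we need to know about $q$ is that it is a morphism over $X$. Thus $q^*\pi_\F^*\simeq pr_X^*$, and (\ref{ebc}) gives,
for $P$ perfect on $X$,
\begin{equation}\label{ecot}
f_![\pi_\F^*P]=[\pi_\G^*\,g_!P] \quad \textrm{in } K_0(T^*\G).
\end{equation}

\subsection{Proof of the formula}

\begin{thm}\label{tgrr}
The map $f_!$ descends to $K_0^{red}(T^*\F)\to K_0^{red}(T^*\G)$. If $E\in\Coh(\F)$ has a good filtration, then $f_!(E)$ is
coherent and has a good filtration, and
$$Ch(f_!(E))=f_!(Ch(E)) \quad \textrm{in } K_0^{red}(T^*\G).$$
\end{thm}

\noindent \textit{Proof.} Let $M$ be a good filtration on $E$. By Proposition \ref{pcells} it is a finite extension of objects
$I_n(P_n)$ with $P_n$ perfect. By (\ref{esigma}),
$$[\sigma(M)]=\sum_n\,[\pi_\F^*P_n]$$
in the unreduced group $K_0(T^*\F)$. By Lemma \ref{ldirect}, $f_!(E)=f_!(M^u)$ is a finite extension of the crystals
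$\Ind_\G(g_!P_n)$. Theorem \ref{tch} shows that it is coherent and has a good filtration. Together with (\ref{ecot}), it
gives in $K_0^{red}(T^*\G)$
$$Ch(f_!(E))=\sum_n\,[\pi_\G^*\,g_!P_n]=\sum_n f_![\pi_\F^*P_n]=f_![\sigma(M)].$$
When $M$ is a phantom the left hand side is $Ch(0)=0$, so $f_!$ descends to the reduced groups. For arbitrary $M$, the
equality is then the stated formula. \hfill $\Box$

\section{Examples and applications}

We end with three further consequences of the above description of good filtrations.

\subsection{Existence of good filtrations, and phantoms}

Denote by
$$\iota : K_0(X)\longrightarrow K_0(\Coh(\F))$$
the map defined by $\Ind_\F$. Its cokernel controls the existence of good filtrations, and its kernel controls phantoms.

\begin{cor}\label{ck}
\begin{enumerate}
\item A coherent crystal $E$ has a good filtration if and only if $[E]$ lies in the image of $\iota$.
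\item We have $K_0^{red}(T^*\F)=K_0(T^*\F)/\pi^*(\ker\iota)$.
\end{enumerate}
\end{cor}

\noindent \textit{Proof.} We use a theorem of Thomason \cite[Thm. 2.1, Cor. 2.3]{th}. Let $\mathcal{C}$ be a strictly full
triangulated subcategory of an essentially small triangulated category $\mathcal{C}'$, such that every object of
$\mathcal{C}'$ is a retract of an object of $\mathcal{C}$. Then $K_0(\mathcal{C})\to K_0(\mathcal{C}')$ is injective, and an
object lies in $\mathcal{C}$ exactly when its class lies in the image.

Let $\mathcal{C}\subset\Coh(\F)$ consist of the crystals having a good filtration. By Lemma \ref{llift}, every morphism in
$\mathcal{C}$ lifts to a morphism of good filtrations. Taking cones, we see that $\mathcal{C}$ is triangulated and that $Ch$
defines a homomorphism on $K_0(\mathcal{C})$. By (S2), Thomason's theorem applies. Theorem \ref{tch} shows that
$K_0(X)\to K_0(\mathcal{C})$ is surjective, which proves (1).

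If $\iota(\alpha)=0$, then $\Ind_\F(\alpha)$ vanishes already in $K_0(\mathcal{C})$, so that
$\pi^*\alpha=Ch(\Ind_\F(\alpha))=0$ in $K_0^{red}(T^*\F)$. Conversely, write a phantom $M$ as in Proposition \ref{pcells} and
put $\alpha=\sum[P_n]$. Then $[\sigma(M)]=\pi^*\alpha$ and $\iota(\alpha)=[M^u]=0$. This proves (2). \hfill $\Box$

\subsection{The Hirzebruch-Riemann-Roch formula}

For the zero foliation on $\mathrm{Spec}\,k$ the map $\iota$ is the identity, so the reduced $K$-group is $\ZZ$. Let $X$ be
proper and quasi-smooth, and let $f$ be the projection of $(X,\F)$ to this point. Then $q$ is the zero section
$s : X\to T^*\F$. For a good filtration $M$ on $E$, Theorem \ref{tgrr} becomes
$$\chi(f_!(E))=\chi\big(X,(s^*\sigma(M))^\vee\big),$$
which is the Serre dual form of \cite[Cor. 6.1.2]{tv}.

\subsection{A coherent crystal with no good filtration}

Let $X=\mathrm{Spec}\,k[\xi]$ with $\xi$ of degree $-1$, and let $\F$ be the final foliation, for which $\DR(\F)$ is the de Rham
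algebra of $X$. It is known that $\D_\F$ is Morita equivalent to $k$ (see \cite{be} and \cite[Rmk. 3.1.3]{tv}). We check this
directly and combine it with Corollary \ref{ck}.

\begin{prop}
The crystal $\OO_X$ is coherent and has no good filtration. The class $[\OO_{T^*\F}]$ is non-zero in $K_0(T^*\F)$ and zero in
$K_0^{red}(T^*\F)$.
\end{prop}

\noindent \textit{Proof.} Here $A=k[\xi,y]$, where $y=\epsilon(\xi)$ has weight $1$ and degree $-2$. Resolve $\OO_X$ by
$A[\theta]$, with $\theta$ of weight $1$ and degree $-3$, $d\theta=y$ and $\epsilon\theta=0$. This is a finite semi-free graded
$A$-module, so its $A$-linear endomorphisms compute $S$. The operators $a=\theta-\xi$ and $b=\partial/\partial\theta$ commute with
$d+\epsilon$ in the graded sense. They are therefore cocycles in $\D_\F$, of degrees $-1$ and $1$, and they satisfy
$$a^2=b^2=0, \qquad ab+ba=1.$$
We obtain a morphism of dg-algebras $\mathrm{End}_k(V)\to\D_\F$, where $V=k\oplus k[1]$. Its source is simple of dimension $4$.
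The algebra $H^*(\D_\F)$ has dimension at most $4$ by (\ref{epbw}), and it is non-zero because it acts unitally on $H^*(\OO_X)$.
Hence the morphism is a quasi-isomorphism.

It follows that every crystal is a sum of shifts of $V$, and that $K_0(\Coh(\F))\simeq\ZZ$ with generator $[V]$. The crystal
$\OO_X$ has dimension $2$, so it is a shift of $V$. It is thus coherent, with non-zero class. On the other hand, $K_0(X)$ is
generated by $[\OO_X]$, because $k[\xi]$ is connective with $H^0=k$. Since $\iota[\OO_X]=[V\otimes_kV^\vee]=0$, we have $\iota=0$.
Both assertions now follow from Corollary \ref{ck}, as $\OO_{T^*\F}$ has rank $1$. \hfill $\Box$

\begin{thebibliography}{TV25}

\bibitem[Be]{be} D. Beraldo, \emph{The center of the categorified ring of differential operators}, arXiv:1709.07867.

\bibitem[HZ]{hz} T. H\"uttemann and Z. Zhang, \emph{Triangular objects and systematic $K$-theory}, arXiv:1501.05185.

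\bibitem[La]{la} G. Laumon, \emph{Sur la cat\'egorie d\'eriv\'ee des $\D$-modules filtr\'es}, in Algebraic geometry
(Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983, 151--237.

\bibitem[Lu]{sag} J. Lurie, \emph{Spectral algebraic geometry}, version of February 2018.

\bibitem[Ma]{ma} B. Malgrange, \emph{Sur les images directes de $\D$-modules}, Manuscripta Math. 50 (1985), 49--71.

\bibitem[Ne]{ne} A. Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao
and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) 25 (1992), 547--566.

\bibitem[Or]{or} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in
Algebra, arithmetic, and geometry II, Progr. Math. 270, Birkh\"auser, 2009, 503--531.

\bibitem[Qu]{qu} D. Quillen, \emph{Higher algebraic $K$-theory I}, in Lecture Notes in Math. 341, Springer, 1973, 85--147.

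\bibitem[Sa]{sa} M. Saito, \emph{Induced $\D$-modules and differential complexes}, Bull. Soc. Math. France 117 (1989), 361--387.

\bibitem[Th]{th} R. W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997), 1--27.

\bibitem[TV20]{tv} B. To\"en and G. Vezzosi, \emph{Algebraic foliations and derived geometry II: the Grothendieck-Riemann-Roch
theorem}, arXiv:2007.09251.

\bibitem[TV25]{book} B. To\"en and G. Vezzosi, \emph{Derived foliations}, arXiv:2305.08212, version of August 2025.

\end{thebibliography}

\end{document}
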